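\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Bounds for Conflict-Free Chromatic Guarding
of Orthogonal Art Galleries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of colored point guards in a polygon is conflict-free if every point
sees exactly one guard of some color. Hoffmann, Kriegel and Willert proved
that simple orthogonal polygons with $n$ vertices can require
$\Omega(\log\log n/\log\log\log n)$ colors, both for r-visibility and for
line visibility. Their proof rests on a structure called multicolor tableau.

We replace this machinery by two elementary visibility lemmas and one short
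induction, which serves both models. It yields the stronger bound
$\lfloor\log\log n\rfloor-1$. For line visibility this removes the factor
$\log\log\log n$, as those authors conjectured to be possible.

We also give compact proofs of their other results for r-visibility: the
$O(\log\log n)$ upper bound, and the $\Theta(\log n)$ bound for strong
chromatic guarding.
\end{abstract}

\section{Introduction}

The Art Gallery Problem asks how many guards are needed to see all of a
simple polygon with $n$ vertices. Chv\'atal's answer is
$\lfloor n/3\rfloor$~\cite{Ch}. In its chromatic versions guards are free,
but each receives a color and the number of colors is to be minimized. A
\emph{strong} guarding never shows a point two guards of the same
color~\cite{EL}. A \emph{conflict-free} guarding shows every point some
color exactly once~\cite{BS}. We write $\chi_{st}(n)$ and $\chi_{cf}(n)$ for
the numbers of colors needed in the worst case for simple orthogonal
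polygons. A superscript $l$ or $r$ indicates line visibility or rectangular
visibility (r-visibility). Logarithms are binary.

The following bounds are known. B\"artschi and Suri~\cite{BS} proved
$\chi^l_{cf}(n)\in O(\log n)$, and B\"artschi et al.~\cite{BGMTW} extended
this to all simple polygons. Hoffmann, Kriegel and Willert~\cite{HKW} showed
$\chi^r_{st}(n)\in\Theta(\log n)$ and $\chi^r_{cf}(n)\in O(\log\log n)$.
Their main result is the lower bound $\Omega(\log\log n/\log\log\log n)$ on
both $\chi^r_{cf}(n)$ and $\chi^l_{cf}(n)$. A later version with Suri and
Verbeek~\cite{HKSVW} obtains $\chi^r_{cf}(n)\in\Theta(\log\log n)$. For line
visibility it keeps the tableau method and the weaker bound, which is the
best we know of; see also the account in~\cite{CGHR}.

We prove the following for simple orthogonal polygons.
\begin{enumerate}
\item Both $\chi^l_{cf}(n)$ and $\chi^r_{cf}(n)$ are at least
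$\lfloor\log\log n\rfloor-1$ (Theorem~\ref{thm:cflow}).
\item $\chi^r_{cf}(n)\le 6\log\log n+O(1)$ (Theorem~\ref{thm:cfup}).
\item $\lfloor\log n\rfloor-2\le\chi^r_{st}(n)\le 6\lceil\log n\rceil$
(Theorems~\ref{thm:stup} and~\ref{thm:stlow}).
\end{enumerate}

The main simplification is in the first item. The proof in~\cite{HKW}
discards colors one at a time, so it has to control \emph{all} guards seen
from each of many sample points. For line visibility this takes a tableau of
multisets, a three-part rule on quarter blocks, three operations preserving
the rule, and a second iteration inside the induction. We collect colors
instead. Our induction only asserts that \emph{some} $s$ guards of distinct
colors see a common horizontal segment, and no other guard can spoil that.
Using the assertion twice gives two disjoint sets of such guards with a
common visible point. This point must see a further color.

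Several ingredients are borrowed. From~\cite{HKW} come the stretched spike
polygons, which we only rescale, the kind of slope estimate made in
Lemma~\ref{lem:block}, and the idea of descending into the half that a guard
cannot see. The doubling step is modeled on the familiar lower bound for
conflict-free coloring of points with respect to intervals~\cite{ELRS}. The
order of the r-visibility lower bound is due to~\cite{HKSVW}. We have not
compared their argument for that case with ours in detail, and claim no
priority for it. Our upper bounds follow the plan of~\cite{BS,BGMTW,HKW}: a
window partition~\cite{Su}, six classes of pieces, and the ruler sequence.
There we replace the truncation into pyramids by a halving rule, and we need
no general position assumption.

Section~2 fixes the terminology and Section~3 contains the upper bounds. The
lower bounds are in Section~4, which does not depend on Section~3. No result
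from the literature is used in the proofs.

\section{Preliminaries}

\subsection{Orthogonal polygons and visibility}

All polygons are closed, simple and orthogonal. We write $p=(x_p,y_p)$, let
the $y$-axis point downwards, and call $y_p$ the \emph{depth} of $p$. Points
$p,q\in P$ are \emph{l-visible} to each other if the segment $pq$ lies in
$P$. They are \emph{r-visible} if the closed axis-parallel rectangle
$R[p,q]$ that they span lies in $P$. Clearly r-visibility implies
l-visibility.

\subsection{Conflict-free and strong chromatic guarding}

\begin{definition}
A \emph{chromatic guarding} of $P$ is a finite set of colored points of $P$,
the guards, such that every point of $P$ sees a guard. It is \emph{strong}
if no point sees two guards of the same color. It is \emph{conflict-free} if
for every point $p$ some color occurs exactly once among the guards that see
$p$.
\end{definition}

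The number $\chi^r_{cf}(n)$ is the least $t$ such that every polygon with at
most $n$ vertices has a conflict-free guarding with $t$ colors under
r-visibility. The other functions are defined in the same way.

\section{Upper Bounds}

In this section visibility means r-visibility. We first make the problem
discrete. A polygon $P$ with at most $n$ vertices has at most $n/2$ distinct
vertex abscissae. These values and the open intervals between them divide
its $x$-range into fewer than $n$ parts, and likewise for the $y$-range.
Each product of two parts is contained in $P$ or disjoint from it. So
whether $R[p,q]\subseteq P$ depends only on the products that contain $p$
and $q$.

Replace each product in $P$ by a unit square, a \emph{cell}. The result is a
polyomino of width and height less than $n$. It is a simple polygon, since
up to monotone rescaling of the axes it is $P$ thickened by a tiny square.
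From now on $P$ denotes this polyomino. It suffices to guard cells by cells,
where two cells see each other if the rectangle of cells they span lies in
$P$. A \emph{run} is a maximal horizontal or vertical sequence of
consecutive cells.

\subsection{Partition into histograms}

Let $P'$ be a simple polyomino with a distinguished boundary segment, its
\emph{base}, say horizontal. The vertical runs of $P'$ that start at the
base form a histogram $Q$, which we call a \emph{piece}. Being a union of
vertical runs, $Q$ borders the rest of $P'$ along vertical chords, its
\emph{windows}. As $P'$ has no holes, each window cuts off a simple
polyomino, and these \emph{pockets} are the components of $P'\setminus Q$.
We recurse in each pocket with its window as base. The pieces at these bases
are the \emph{children} of $Q$.

Starting from a topmost edge of $P$, we obtain a partition of the cells into
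a tree of pieces. The \emph{type} of a piece, and of its cells, consists of
its distance from the root modulo $3$ and the sign of the coordinate
direction in which it extends from its base. There are six types.

\begin{lemma}\label{lem:strips}
Every rectangle $R$ of cells in $P$ is cut by at most two windows of some
piece $Q$ into parallel strips. One strip lies in $Q$, and the others lie in
children of $Q$ that extend in opposite directions.
\end{lemma}

\begin{proof}
Pass to a pocket as long as $R$ lies in one. We arrive at some
$P'\supseteq R$ whose piece $Q$ meets $R$; say its base is horizontal. Each
column of $R$ lies in $Q$ or misses $Q$. Take a maximal strip of columns in
$Q$. If $R$ continues to the left of it, then all rows of that part of $R$
start at one window, so they belong to the child at this window. The same
holds on the right.
\end{proof}

\begin{lemma}\label{lem:gate}
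The cells of a given type that see a cell $p$ all lie in one piece $Q$, and
they all see a common cell $p'\in Q$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the piece containing $p$, say with horizontal base. Apply
Lemma~\ref{lem:strips} to the two runs through $p$. The horizontal run
cannot cross the base of $Q_0$, so besides $Q_0$ it meets at most one child
in each direction. The vertical run cannot cross a window of $Q_0$, so
besides $Q_0$ it meets at most the parent and one sibling of opposite
direction. These at most five pieces have distinct types. Let $Q$ be the one
of the given type, if any, and let $p'$ be its cell nearest to $p$ on the
two runs.

Suppose that a cell $g$ of the given type sees $p$. The strip of $R[g,p]$
containing $g$ reaches across the rectangle, so it meets one of the two
runs. Hence $g\in Q$. Moreover, $R[g,p]$ contains the stretch of that run
from $p$ to $Q$. It therefore contains $p'$, and $g$ sees $p'$.
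\end{proof}

\subsection{Guarding a histogram}

Draw a piece $Q$ with its base on top, and call the horizontal runs of $Q$
\emph{bars}. We go through the bars from top to bottom and give each an
\emph{owner}. The top bar is owned by a guard of \emph{rank} $1$ in a middle
cell of it. Now let $B$ be another bar, and let $g$ own the bar directly
above $B$. If $B$ meets the column of $g$, then $g$ owns $B$ too. Otherwise
$B$ is owned by a new guard in a middle cell of $B$, whose rank is that of
$g$ plus one. Thus a guard owns exactly the bars that meet its column at or
below it.

\begin{lemma}\label{lem:ranks}
All ranks are at most $\lceil\log n\rceil$. The guards of $Q$ that see a
cell $p\in Q$ have distinct ranks, which form a nonempty interval of
integers.
\end{lemma}

\begin{proof}
The bar of a new guard lies beneath the bar containing $g$ and misses its
middle column, so it is at most half as long. A guard of rank $k$ thus
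exists only if $2^{k-1}<n$.

By Lemma~\ref{lem:strips}, two cells of $Q$ see each other exactly if their
rectangle lies in $Q$, that is, if the bar of the lower one meets the column
of the higher one. So $p$ sees the owner of its bar, the guards whose bars
meet its column further down, and no others in $Q$. Walk down this column
from $p$. The owner changes exactly when we enter a bar containing a guard,
and each time the rank grows by one.
\end{proof}

We place guards in this way in every piece.

\begin{theorem}\label{thm:stup}
$\chi^r_{st}(n)\le 6\lceil\log n\rceil$.
\end{theorem}

\begin{proof}
Color each guard by its type and rank. By Lemma~\ref{lem:gate}, two guards
of the same type that see a common cell lie in one piece and see a common
cell of it. By Lemma~\ref{lem:ranks}, their ranks differ.
\end{proof}

\begin{theorem}\label{thm:cfup}
$\chi^r_{cf}(n)\le 6\bigl(\log\lceil\log n\rceil+1\bigr)$.
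\end{theorem}

\begin{proof}
Color each guard by its type and the largest power of $2$ dividing its rank.
A cell $p$ sees itself, so by Lemma~\ref{lem:gate} the guards of its own
type that see it lie in its own piece. Their ranks are distinct and form a
nonempty interval. The largest power of $2$ occurring there occurs only
once, because between two odd multiples of $2^j$ lies a multiple of
$2^{j+1}$.
\end{proof}

\section{Lower Bounds}

Unless a model is named, everything in this section holds for l-visibility
and for r-visibility.

\subsection{Spike polygons}

The interval $[0,1]$ is the \emph{block} of level $0$. A block of level
$i<m$ has two \emph{children} of level $i+1$, its closed left and right
thirds. Its open middle third is its \emph{gap}. For a block $I$ of level
$i$ put $R_I=I\times[0,4^i]$. The spike polygon $P_m$ is the union of all
these rectangles (Figure~\ref{fig:spike}). Each gap adds four vertices to
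those of a rectangle, so $P_m$ has $2^{m+2}$ vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.8,yscale=.75]
\draw[thick,fill=black!7] (0,0)--(9,0)--(9,-3)--(8,-3)--(8,-2)--(7,-2)
 --(7,-3)--(6,-3)--(6,-1)--(3,-1)--(3,-3)--(2,-3)--(2,-2)--(1,-2)
 --(1,-3)--(0,-3)--cycle;
\draw[dashed] (0,-1)--(3,-1) (6,-1)--(9,-1) (0,-2)--(1,-2) (2,-2)--(3,-2)
 (6,-2)--(7,-2) (8,-2)--(9,-2);
\node[left] at (0,0) {$0$};
\node[left] at (0,-1) {$1$};
\node[left] at (0,-2) {$4$};
\node[left] at (0,-3) {$16$};
\node[below] at (4.5,-1) {\small gap of $[0,1]$};
\end{tikzpicture}
\caption{The polygon $P_2$. Depths are not drawn to scale.}
\label{fig:spike}
\end{figure}

Over the gap of a block of level $i$, the polygon reaches depth exactly
$4^i$. With every point, $P_m$ contains the points above it up to depth $0$.
It follows that
\begin{equation}\label{eq:up}
\text{a guard that sees $(x,y)$ also sees $(x,y')$ for all $0\le y'\le y$.}
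\end{equation}

In the next two lemmas, $I$ is a block of level $i<m$ with midpoint $c$.

\begin{lemma}\label{lem:block}
Let $u$ and $v$ see each other. If $x_v$ lies in a child of $I$ and $c$ lies
between $x_u$ and $x_v$ (possibly $c=x_u$), then $y_v<4^{i+1}$.
\end{lemma}

\begin{proof}
The segment $uv$ lies in $P_m$. Let $z$ be the point where it leaves the gap
of $I$ on its way to $v$, so that $y_z\le 4^i$. The horizontal distance from
$u$ to $z$ is at least $|I|/6$, and that from $z$ to $v$ is at most $|I|/3$.
Since $y_u\ge0$, we get $y_v\le y_z+2y_z<4^{i+1}$.
\end{proof}

Call a block $J$ of level $j$ \emph{hidden} from a guard $g$ if $g$ sees no
point of $J\times[4^j,\infty)$. Then all blocks inside $J$ are hidden from
$g$ as well. Lemma~\ref{lem:block} with $u=g$ shows that
\begin{equation}\label{eq:hide}
\text{for every guard $g$, one child of $I$ is hidden from $g$.}
\end{equation}
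We say that $g$ \emph{watches} a block $J$ \emph{at depth} $y$ if it sees
every point of $J\times\{y\}$.

\begin{lemma}\label{lem:widen}
A guard $g$ that sees $p=(c,y)$ watches a child of $I$ at depth $y$. Under
r-visibility it even watches $I$ at depth $y$.
\end{lemma}

\begin{proof}
Note that $y\le4^i$. Under r-visibility, $R[g,p]$ meets the line $x=c$ and
so reaches depth at most $4^i$. Hence
$R[g,q]\subseteq R[g,p]\cup R_I$ for all $q\in I\times\{y\}$.

Now consider l-visibility. If $x_g$ is in the gap of $I$, then $g\in R_I$.
If $x_g$ is in a child $J$, then $g\in R_J$ by Lemma~\ref{lem:block} with
$u=p$ and $v=g$. In both cases the claim follows from the convexity of the
rectangle. So let $g$ lie outside the strip over $I$, say to its left. If
$y_g\ge y$, the segments from $g$ to the left child at depth $y$ run on or
above $gp$. If $y_g<y$, the segments from $g$ to the right child at depth
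$y$ run on or above $gp$ until $x=c$, and inside $R_I$ afterwards. In either
case they lie in $P_m$.
\end{proof}

The bound for strong guarding is now immediate.

\begin{theorem}\label{thm:stlow}
$\chi^r_{st}(n)\ge\lfloor\log n\rfloor-2$.
\end{theorem}

\begin{proof}
Take a strong r-guarding of $P_m$ for $m=\lfloor\log n\rfloor-2$, and put
$I_0=[0,1]$. For $i=0,\dots,m-1$, Lemma~\ref{lem:widen} provides a guard
$g_i$ that watches $I_i$ at depth $4^i$. Let $I_{i+1}$ be a child of $I_i$
hidden from $g_i$. These $m$ guards are distinct. By~\eqref{eq:up} they all
watch $I_m$ at depth $0$, so their colors are distinct too.
\end{proof}

\subsection{Collecting colors}

Put $\ell_s=2^{s+1}-s-2$. Then $\ell_0=0$ and $\ell_{s+1}=2\ell_s+s+1$.

\begin{proposition}\label{prop:main}
Fix a conflict-free guarding of $P_m$. For every $s\ge0$ and every block $I$
of level $i\le m-\ell_s$, there are a block $K\subseteq I$ of level
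$i+\ell_s$ and $s$ guards of distinct colors that all watch $K$ at depth
$4^i$.
\end{proposition}

\begin{proof}
We use induction on $s$. For $s=0$ take $K=I$. For the step from $s$ to
$s+1$, let $I$ have level $i\le m-\ell_{s+1}$.

The induction hypothesis gives a set $A$ of $s$ guards of distinct colors
that watch a block $K_1\subseteq I$ of level $i+\ell_s$ at depth $4^i$.
Descend $s$ levels from $K_1$, using~\eqref{eq:hide} once for each guard in
$A$. We reach a block $J\subseteq K_1$ of level $j=i+\ell_s+s$ that is
hidden from all of $A$.

Applied to $J$, the hypothesis gives a set $B$ of $s$ guards of distinct
colors that watch a block $K_2\subseteq J$ of level $j+\ell_s$ at depth
$4^j$. Since $J$ is hidden from $A$, the sets $A$ and $B$ are disjoint. Let
$c$ be the midpoint of $K_2$ and $p=(c,4^i)$. The guards in $A$ see $p$
because $K_2\subseteq K_1$, and those in $B$ see it by~\eqref{eq:up}.

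Some guard $g$ that sees $p$ has a color not occurring in $A$. Otherwise $A$
and $B$ would carry the same $s$ colors, and $p$ would see each of these at
least twice and no other color. The guarding would not be conflict-free.

By Lemma~\ref{lem:widen}, $g$ watches a child $K$ of $K_2$ at depth $4^i$.
So do the guards in $A$, because $K\subseteq K_1$. The level of $K$ is
$j+\ell_s+1=i+\ell_{s+1}$, so $K$ and $A\cup\{g\}$ are as required.
\end{proof}

\begin{theorem}\label{thm:cflow}
For $n\ge4$, both $\chi^l_{cf}(n)$ and $\chi^r_{cf}(n)$ are at least
$\lfloor\log\log n\rfloor-1$.
\end{theorem}

\begin{proof}
Let $s=\lfloor\log\log n\rfloor-1$ and $m=\ell_s$. Then $P_m$ has
$2^{m+2}\le 2^{2^{s+1}}\le n$ vertices. By Proposition~\ref{prop:main} with
$I=[0,1]$, every conflict-free guarding of $P_m$ uses at least $s$ colors.
\end{proof}

To obtain exactly $n$ vertices for even $n$, deepen the bottom of one
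rectangle of level $m$ into a staircase. This affects none of the arguments.

\section{Conclusions}

The lower bound for conflict-free guarding comes from one doubling
induction, and the visibility model enters only through
Lemmas~\ref{lem:block} and~\ref{lem:widen}.

The proof also applies to the stretched spike polygons of~\cite{HKW}. There
the gaps have width $1$, the children have width at most $2^{m-1}-1$, and
the depth grows by a factor $2^m$ per level. The estimate in
Lemma~\ref{lem:block} becomes $y_v\le(2^m-1)y_z$, and nothing else changes.
This confirms the conjecture in~\cite{HKW} that these polygons need
$\Omega(\log\log n)$ colors under line visibility.

A histogram forms a single piece in Section~3, and $P_m$ is a histogram. For
histograms under r-visibility, the worst-case number of colors is therefore
$\log\log n\pm O(1)$. For orthogonal polygons under line visibility, the gap
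between $\Omega(\log\log n)$ and $O(\log n)$ remains.

\begin{thebibliography}{9}

\bibitem{BGMTW}
A.~B\"artschi, S.\,K.~Ghosh, M.~Mihal\'ak, T.~Tschager, and P.~Widmayer.
Improved bounds for the conflict-free chromatic art gallery problem.
In \emph{Proc.\ SoCG 2014}, 144--153.

\bibitem{BS}
A.~B\"artschi and S.~Suri.
Conflict-free chromatic art gallery coverage.
\emph{Algorithmica} 68 (2014), 265--283.

\bibitem{CGHR}
O.~\c{C}a\u{g}{\i}r{\i}c{\i}, S.\,K.~Ghosh, P.~Hlin\v{e}n\'y, and B.~Roy.
On conflict-free chromatic guarding of simple polygons.
arXiv:1904.08624.

\bibitem{Ch}
V.~Chv\'atal.
A combinatorial theorem in plane geometry.
\emph{J.\ Combin.\ Theory Ser.\ B} 18 (1975), 39--41.

\bibitem{EL}
L.\,H.~Erickson and S.\,M.~LaValle.
An art gallery approach to ensuring that landmarks are distinguishable.
In \emph{Robotics: Science and Systems VII}, 81--88, 2012.

\bibitem{ELRS}
G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky.
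Conflict-free colorings of simple geometric regions with applications to
frequency assignment in cellular networks.
\emph{SIAM J.\ Comput.} 33 (2003), 94--136.

\bibitem{HKSVW}
F.~Hoffmann, K.~Kriegel, S.~Suri, K.~Verbeek, and M.~Willert.
Tight bounds for conflict-free chromatic guarding of orthogonal art
galleries.
In \emph{Proc.\ SoCG 2015}, LIPIcs 34, 421--435.
Journal version in \emph{Comput.\ Geom.} 73 (2018).

\bibitem{HKW}
F.~Hoffmann, K.~Kriegel, and M.~Willert.
Almost tight bounds for conflict-free chromatic guarding of orthogonal
galleries.
arXiv:1412.3984, 2014.

\bibitem{Su}
S.~Suri.
On some link distance problems in a simple polygon.
\emph{IEEE Trans.\ Robotics and Automation} 6 (1990), 108--113.

\end{thebibliography}

\end{document}
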